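\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Derandomizing the Lov\'asz Local Lemma for $k$-SAT\\ without exponential slack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Lov\'asz Local Lemma, a $k$-CNF with at most $2^k/(ek)$ occurrences per variable is
satisfiable, and the randomized algorithm of Moser and Tardos solves it efficiently \cite{MT10}.
Moser's deterministic algorithm for $2^{k/2}/(36k)$ occurrences \cite{Mos08} has been superseded as well.
However, its successors run in polynomial time only if $k$ is constant, or if the number of
occurrences is at most $2^{(1-\varepsilon)k}$ for a constant $\varepsilon>0$ \cite{CGH13,Har22}.
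We remove this exponential loss. We give a deterministic algorithm for $2^k/(7k^{3/2})$ occurrences
whose running time is one fixed polynomial for all $k$. This is within a factor $\mathcal{O}(\sqrt{k})$
of the point where unsatisfiable formulas appear. From it we derive a deterministic algorithm for the
asymptotically optimal number $2^{k+1}/(e(k+1))$ of occurrences ($k\ge 7$) which takes time
$2^{\mathcal{O}(k^3\log k)}$ times a fixed polynomial. The main algorithm uses no witness trees. It
rounds a fractional assignment by descending a barrier function that has no local minimum.
\end{abstract}


\section{Introduction}

A \emph{literal} $\ell$ is a boolean variable $x$ or its complement $\bar x$, and we write
$\var(\ell)=x$. A \emph{clause} is a set of literals over distinct variables, and a \emph{CNF} is a
finite set of clauses. It is a $k$-\emph{CNF} if all its clauses have exactly $k$ literals. A variable
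\emph{occurs} in a clause $C$ if one of its two literals belongs to $C$; the set of such variables is
$\var(C)$. The number of \emph{occurrences} of a variable is the number of clauses in which it occurs.
An assignment \emph{satisfies} a CNF if it makes some literal of every clause true. We write
$|\varphi|$ for the length of the formula $\varphi$. Throughout, $k$ is part of the input, and all
constants hidden by $\mathcal{O}(\cdot)$ are absolute.

Kratochv\'il, Savick\'y and Tuza \cite{KST93} deduced from the Local Lemma \cite{EL75} that
$2^k/(ek)$ occurrences per variable cannot make a $k$-CNF unsatisfiable. Gebauer, Szab\'o and Tardos
\cite{GST16} raised this to $2^{k+1}/(e(k+1))$ and constructed unsatisfiable formulas with
$(2/e+o(1))2^k/k$ occurrences. Harris \cite{Har16} improved the lower order terms of their positive
result.

The search for algorithms began with Beck \cite{Bec91} and Alon \cite{Alo91}. Srinivasan \cite{Sri08}
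reached the order $2^{k/4}/k$ with a randomized algorithm. Moser \cite{Mos08} reached $2^{k/2}/(36k)$
and gave a deterministic version, polynomial for each fixed $k$. Soon afterwards, Moser \cite{Mos09} and
Moser and Tardos \cite{MT10} showed that randomized algorithms lose nothing against the Local Lemma.

The deterministic versions of these algorithms list all witnesses of logarithmic size, so the degree of
their running time grows with $k$. Chandrasekaran, Goyal and Haeupler \cite{CGH13} avoid this by
assuming exponential slack. If each of the $m$ clauses meets at most $2^{k/(1+\varepsilon)}/e$ others,
they need time $m^{\mathcal{O}(1/\varepsilon)}$. Harris \cite{Har22} simplified and generalized their
result, under the same kind of slack. To our knowledge these are the best deterministic bounds; see
\cite{MTs26} for a recent account of the gap that remains. For $2^k/k^{\mathcal{O}(1)}$ occurrences, the
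exponent in these running times is at least of order $k/\log k$.

We show in Section~\ref{sec:frac} that $2^k/(7k^{3/2})$ occurrences can be handled deterministically in
time $|\varphi|^{\mathcal{O}(1)}$. In Section~\ref{sec:threshold} we apply the same algorithm to a
resampling table. This reaches the bound of \cite{GST16}, and $k$ affects the running time only through
a multiplicative factor. We do not obtain polynomial time for all $k$ at that bound.

Our algorithm maintains a probability and a \emph{price} for each variable. A higher price allows a
variable to carry a larger load of clauses, but it makes these clauses heavier for everybody else.
Inflated weights of this kind are familiar from variable-based forms of the Local Lemma such as
\cite{Har16}. Rounding a fractional assignment in the Local Lemma regime was proposed by Harvey,
Srivastava and Vondr\'ak \cite{HSV18}, who used the independence polynomial and needed subexponential
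time. Our rounding follows discrepancy theory: the dimension count of Beck and Fiala \cite{BF81}, the
barrier methods of \cite{BLV22,PV23}, and most closely the recent algorithms for the Kadison--Singer
problem \cite{EJ26,Kat26,JSS26}. A concave weight vanishing at the endpoints, and a choice between
endpoint moves, gradient steps and negative curvature steps, already appear there. Our contribution is a
barrier for satisfiability together with the proof that it always admits such a step.


\section{A fractional approach}
\label{sec:frac}

\begin{theorem}
\label{thm:main}
A deterministic algorithm finds, in time $|\varphi|^{\mathcal{O}(1)}$, a satisfying assignment for every
$k$-CNF $\varphi$ with at most $2^k/(7k^{3/2})$ occurrences per variable.
\end{theorem}

In particular, the theorem applies if every clause meets at most $2^k/(7k^{3/2})-1$ others. We prove a
weighted version, which will be needed again in Section~\ref{sec:threshold}. A \emph{bias} $q$ assigns
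rational numbers $q(\ell)\in(0,1)$ to the literals so that $q(\ell)+q(\bar\ell)=1$. We think of
$q(\ell)$ as the probability that $\ell$ is \emph{false}.

\begin{theorem}
\label{thm:weighted}
Let $\psi$ be a CNF without an empty clause, let $q$ be a bias and let $\tau\in(0,4)$ be rational.
Suppose that every variable $x$ satisfies
\begin{equation}
\label{eq:cond}
\sum_{C\in\psi:\ x\in\var(C)}\ \ \prod_{\ell\in C:\ \var(\ell)\ne x}\Bigl(1+\frac{\tau}{4}\Bigr)q(\ell)
\ \le\ \frac{\tau^{3/2}}{11}.
\end{equation}
Then $\psi$ is satisfiable, and a satisfying assignment can be found deterministically in time polynomial
in $1/\tau$ and the length of $(\psi,q,\tau)$.
\end{theorem}

We now describe the algorithm. Let $n$ be the number of variables of $\psi$ and put $\eta=1/(20n)$. At
any time, some variables have been fixed and the others are \emph{live}. The \emph{residual formula} is
obtained from $\psi$ by deleting the satisfied clauses and the false literals. A \emph{state} gives each
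live variable $x$ a probability $z_x\in(0,1)$ of being true and a price $t_x>0$. The two literals over
$x$ receive the \emph{weights}
\[
a_{\bar x}=(1+\eta)\,z_x F_x,\qquad a_{x}=(1+\eta)(1-z_x)F_x,
\qquad\text{where}\quad F_x=1+t_xz_x(1-z_x).
\]
The \emph{load} of $x$ is
\[
\nu_x=\sum_{C:\ x\in\var(C)}\ \ \prod_{\ell\in C:\ \var(\ell)\ne x}a_\ell ,
\]
where $C$ ranges over the residual formula. Note that $\nu_x$ does not depend on $z_x$ or $t_x$. The
\emph{capacity} bought at price $t$ is
\[
G(t)=\frac{t^{3/2}}{10}+\frac{t^2}{100}.
\]
This function is increasing and convex, it has $G(4)=0.96$ and $G(t)\le t$ on $[0,4]$, and
\begin{equation}
\label{eq:G}
G(t)\le t\,G'(t),\qquad 2t\,G''(t)-G'(t)=\frac{t}{50}.
\end{equation}
A state is \emph{feasible} if the residual formula has no empty clause and $\nu_x<G(t_x)<1$ for every
live $x$. Its \emph{potential} is then
\[
\Phi=\sum_{x\text{ live}}\frac{1}{\sigma_x},\qquad\text{where}\quad \sigma_x=G(t_x)-\nu_x .
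\]
A feasible state is \emph{reduced} if both literals of every live variable have weight less than $1$.

\begin{algorithm}
\caption{Barrier Rounding}
\label{alg:round}
\medskip
\emph{STEP I: FRACTIONAL ASSIGNMENT}
\begin{itemize}
\item[\textbf{1}] Make every variable $x$ live, with $z_x=q(\bar x)$ and $t_x=\tau$.
\end{itemize}
\emph{STEP II: ROUNDING}
\begin{itemize}
\item[\textbf{2}] While some literal $\ell$ over a live variable has $a_\ell\ge1$, fix that variable so
that $\ell$ becomes \textbf{false}.
\item[\textbf{3}] If no variable is live, output the assignment and stop.
\end{itemize}
\emph{STEP III: DESCENT}
\begin{itemize}
\item[\textbf{4}] Move to a nearby feasible state of smaller potential, along a coordinate axis or a
direction of negative curvature, as specified in Lemma~\ref{lem:descent}. Go back to (2).
\end{itemize}
\end{algorithm}

For the analysis, let $N$ be the least integer that is at least $20n$, at least $250n\tau^{-3/2}$ and at
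least the length of the input.

\begin{lemma}
\label{lem:round}
The initial state is feasible and has $\Phi\le N$. Fixing a variable in Step~II preserves feasibility
and does not increase $\Phi$.
\end{lemma}

\begin{proof}
Initially $F_x\le1+\tau/4$. Since $(1+\eta)^n\le e^{1/20}$, condition \eqref{eq:cond} gives
$\nu_x\le0.096\,\tau^{3/2}$. Hence $\sigma_x\ge\tau^{3/2}/250$, which proves the first claim.

Suppose that $\ell$ is made false, and let $x=\var(\ell)$. The clause $\{\ell\}$ is not in the residual
formula, because it would contribute $1$ to $\nu_x<1$. So no empty clause arises. In every other load,
the products containing $a_{\bar\ell}$ disappear and the factor $a_\ell\ge1$ is replaced by $1$. Thus no
load increases.
\end{proof}

With the residual formula held fixed, we regard $\Phi$ as a function of the coordinates $(z_x,t_x)$ of
the live variables.

\begin{lemma}
\label{lem:regular}
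In a reduced state with $\Phi\le N$, every live variable satisfies
\[
\frac1{2N}\le z_x\le1-\frac1{2N},\qquad \frac1N\le t_x<4,\qquad \frac1N\le\sigma_x<1 .
\]
Around this state there is a ball of radius $N^{-\mathcal{O}(1)}$ which consists of feasible states and
on which all derivatives of $\Phi$ of order at most three are bounded by $N^{\mathcal{O}(1)}$.
\end{lemma}

\begin{proof}
As both weights are below $1$, both $z_x$ and $1-z_x$ are below $1/(1+\eta)$. This bounds $z_x$. Let
$f=\max(z_x,1-z_x)\ge1/2$. If $t_x\ge4$, one of the weights would be at least $f+4f^2(1-f)\ge1$. Finally,
$\Phi\le N$ gives $1/N\le\sigma_x\le G(t_x)\le t_x$.

Within a distance of a small constant times $1/N$ we still have $0<z_x<1$, $t_x\ge1/(2N)$, $G(t_x)<1$ and
$a_\ell\le1+1/N$. Each load is a sum of at most $N$ products of at most $N$ weights. Hence the
derivatives of $\sigma_x$ of order at most three are bounded by $N^{\mathcal{O}(1)}$ there. After
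shrinking the radius to $N^{-\mathcal{O}(1)}$ we also have $\sigma_x\ge1/(2N)$, and the claim follows.
\end{proof}

The next lemma is the heart of the proof. There are two coordinates per live variable but only one
constraint, so in half of all dimensions we can move without changing any $\sigma_x$ to first order. A
trace computation shows that this leaves room for negative curvature.

\begin{lemma}
\label{lem:key}
There is an absolute constant $c$ with the following property. In every reduced state with $\Phi\le N$
and at least one live variable, either some first partial derivative of $\Phi$ has absolute value at
least $N^{-c}$, or the Hessian of $\Phi$ has an eigenvalue at most $-N^{-c}$.
\end{lemma}

\begin{proof}
Let $p$ be the state, $n'$ the number of live variables, and $\delta$ the largest absolute value of a
first partial derivative of $\Phi$ at $p$. Assume that $\delta<N^{-c}$. We write $\mathrm{err}$ for any
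quantity of absolute value at most $N^{\mathcal{O}(1)}\delta$. All exponents $\mathcal{O}(1)$ below come
from Lemma~\ref{lem:regular} and do not depend on $c$, which we choose last.

\medskip\noindent\emph{The subspace.}
Let $\lambda_x\in[1,N^2]$ be the value of $\sigma_x^{-2}$ at $p$. Treating these numbers as constants,
put $\Lambda=\sum_x\lambda_x(\nu_x-G(t_x))$. A direction $v\in\mathbb{R}^{2n'}$ has components
$v_x=(h_x,\rho_x)$, the velocities of $z_x$ and $t_x$. Dots denote derivatives at $p$ along the straight
line in direction $v$. We have
\[
\dot\Phi=\dot\Lambda,\qquad \ddot\Phi=\ddot\Lambda+2\sum_x\sigma_x^{-3}\dot\sigma_x^2 .
\]
Let $E$ be the space of directions with $\dot\sigma_x=0$ for all $x$. Then $\dim E\ge n'$, and
$\ddot\Phi=\ddot\Lambda$ on $E$.

\medskip\noindent\emph{The second derivative.}
A \emph{term} is a pair $\alpha=(x,C)$ of a residual clause $C$ and a variable $x\in\var(C)$. We call $x$
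the \emph{owner} of $\alpha$, and the literals of $C$ over the other variables its \emph{factors}. Put
$\xi_\ell=\dot a_\ell/a_\ell$ and
\[
\omega_\alpha=\lambda_x\prod_{\ell\text{ factor of }\alpha}a_\ell,\qquad
\xi_\alpha=\sum_{\ell\text{ factor of }\alpha}\xi_\ell,\qquad
\Omega_\ell=\sum_{\alpha\text{ with factor }\ell}\omega_\alpha .
\]
Differentiating each product twice gives
\begin{equation}
\label{eq:second}
\ddot\Lambda=\sum_\alpha\omega_\alpha\xi_\alpha^2-\sum_\ell\Omega_\ell\xi_\ell^2
+\sum_\ell\Omega_\ell\frac{\ddot a_\ell}{a_\ell}-\sum_x\lambda_xG''(t_x)\rho_x^2 .
\end{equation}

Consider one variable $x$ and drop its subscript. We use the index $1$ for the literal $\bar x$ and the
index $0$ for the literal $x$, and abbreviate
\[
\chi=z(1-z),\quad \chi'=1-2z,\quad \beta=\frac{\chi'}{\chi F},\quad
\Omega=\Omega_0+\Omega_1,\quad S=\frac{\Omega_1}{z}-\frac{\Omega_0}{1-z}.
\]
From $F=1+t\chi$ we get $\dot F=t\chi'h+\chi\rho$ and $\ddot F=-2th^2+2\chi'h\rho$. Moreover
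\begin{equation}
\label{eq:xi}
\xi_1=\frac hz+\frac{\dot F}{F},\qquad \xi_0=-\frac{h}{1-z}+\frac{\dot F}{F}.
\end{equation}
The partial derivatives of $\Phi$ with respect to $z$ and $t$ are the coefficients of $h$ and $\rho$ in
$\Omega_0\xi_0+\Omega_1\xi_1-\lambda G'\rho$. Therefore
\begin{equation}
\label{eq:stat}
S=-\frac{\Omega t\chi'}{F}+\mathrm{err},\qquad \lambda G'=\frac{\Omega\chi}{F}+\mathrm{err}.
\end{equation}
Using \eqref{eq:stat} and $F-t\chi=1$, the contribution of $x$ to the third sum in \eqref{eq:second} is
\begin{align}
2Sh\frac{\dot F}{F}+\Omega\frac{\ddot F}{F}
&=-\frac{2\Omega t}{F}h^2-\frac{2\Omega t^2\chi'^2}{F^2}h^2+\frac{2\Omega\chi'}{F^2}h\rho
+\mathrm{err}\cdot|v_x|^2\notag\\
&\le-\frac{2\Omega t}{F}h^2+2\beta h\cdot\lambda G'\rho+\mathrm{err}\cdot|v_x|^2 .
\label{eq:third}
\end{align}

\medskip\noindent\emph{Completing the square.}
For $v\in E$ we have $\lambda G'\rho=\lambda\dot\nu=\sum\omega_\alpha\xi_\alpha$, where the sum is over
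the terms owned by $x$. The numbers $\omega_\alpha$ of these terms add up to $\lambda\nu$. So the mixed
term in \eqref{eq:third} can be absorbed into the first sum of \eqref{eq:second}. Define the quadratic
forms
\begin{align*}
Q(v)&=\sum_{\alpha=(x,C)}\omega_\alpha(\xi_\alpha+\beta_xh_x)^2,\\
B_x(v_x)&=\Omega_0\xi_0^2+\Omega_1\xi_1^2+\lambda\nu\beta^2h^2,\\
\Gamma_x(v_x)&=\frac{2\Omega t}{F}h^2+\lambda G''\rho^2,
\end{align*}
and let $D_x=B_x+\Gamma_x$ and $D(v)=\sum_xD_x(v_x)$. Then \eqref{eq:second} and \eqref{eq:third} yield
\begin{equation}
\label{eq:QD}
\ddot\Phi\le Q(v)-D(v)+\mathrm{err}\cdot|v|^2\qquad\text{for all }v\in E .
\end{equation}
We identify quadratic forms with symmetric matrices. The matrix $Q$ is positive semidefinite. A variable
appears in a term at most once, either as its owner or in one factor. Hence the $2\times2$ diagonal block
of $Q$ belonging to $x$ is exactly $B_x$.

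\medskip\noindent\emph{Comparing two determinants.}
By \eqref{eq:xi}, the coefficient of $\rho^2$ in $B_x$ is $\Omega\chi^2/F^2$. For the coefficient of
$h^2$ we use the identity
\[
\frac{\Omega_1}{z^2}+\frac{\Omega_0}{(1-z)^2}=\frac{\Omega+S\chi'}{\chi}.
\]
With \eqref{eq:stat}, it shows that this coefficient equals
\[
\frac{\Omega+S\chi'}{\chi}+\frac{2St\chi'}{F}+\frac{\Omega t^2\chi'^2}{F^2}+\lambda\nu\beta^2
=\frac\Omega\chi-\frac{\Omega t\chi'^2}{\chi F}-\frac{\Omega t^2\chi'^2}{F^2}+\lambda\nu\beta^2
+\mathrm{err}.
\]
Feasibility and \eqref{eq:G} give $\nu<G\le tG'$. By \eqref{eq:stat}, then,
$\lambda\nu\beta^2\le\Omega t\chi'^2/(\chi F^3)+\mathrm{err}$. As $F\ge1$, the coefficient of $h^2$ is at
most $\Omega/\chi+\mathrm{err}$. The determinant of $B_x$ is at most the product of its diagonal entries,
so
\[
\det B_x\le\frac{\Omega^2\chi}{F^2}+\mathrm{err}=\frac{\Omega\lambda}{F}\,G'+\mathrm{err},
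\qquad\text{whereas}\qquad
\det\Gamma_x=\frac{\Omega\lambda}{F}\cdot2tG'' .
\]
By \eqref{eq:G},
\[
\det\Gamma_x-\det B_x\ge\frac{\Omega\lambda t}{50F}+\mathrm{err}.
\]
Since $\lambda G'\ge t/50\ge1/(50N)$, the second equation in \eqref{eq:stat} gives
$\Omega\ge N^{-\mathcal{O}(1)}$ once $c$ is large. For large $c$ we conclude that
$\det\Gamma_x-\det B_x\ge N^{-\mathcal{O}(1)}$, and that the eigenvalues of $D_x$ lie between
$N^{-\mathcal{O}(1)}$ and $N^{\mathcal{O}(1)}$.

\medskip\noindent\emph{The trace.}
Every $2\times2$ matrix $M$ satisfies $\det(I-M)=1-\tr M+\det M$. Taking $M=D_x^{-1}B_x$ we obtain
\[
\tr(D_x^{-1}B_x)=1-\frac{\det\Gamma_x-\det B_x}{\det D_x}\le1-\kappa,
\]
with a common $\kappa\ge N^{-\mathcal{O}(1)}$ for all $x$. As $D$ is block diagonal and the $B_x$ are the
diagonal blocks of $Q$, it follows that $\tr(D^{-1}Q)\le n'(1-\kappa)$.

Choose a basis of $\mathbb{R}^{2n'}$ which is orthonormal with respect to $D$ and whose first $n'$
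vectors lie in $E$. The values of $Q$ on the basis vectors are nonnegative and add up to $\tr(D^{-1}Q)$.
So one of the first $n'$ vectors, say $v$, has $Q(v)\le1-\kappa$, while $D(v)=1$ and
$|v|^2\le N^{\mathcal{O}(1)}$. Now \eqref{eq:QD} gives $\ddot\Phi\le-\kappa+\mathrm{err}$ in direction
$v$. If $c$ is a large enough constant, this is at most $-N^{-c}|v|^2$.
\end{proof}

\begin{lemma}
\label{lem:descent}
Given a reduced state with $\Phi\le N$, with at least one live variable and with coordinates of
polynomial length, we can compute in time $N^{\mathcal{O}(1)}$ a feasible state whose potential is smaller
by at least $N^{-\mathcal{O}(1)}$ and whose coordinates have $\mathcal{O}(\log N)$ bits each.
\end{lemma}

\begin{proof}
Let $p$ be the state. Evaluating $\Phi$ and its Hessian $H$ takes only arithmetic operations and the
square roots $\sqrt{t_x}$. By Lemma~\ref{lem:regular}, this can be done to any inverse polynomial
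accuracy in polynomial time. Compute a rational vector $v$ with $1/2\le|v|\le1$ whose Rayleigh quotient is
within $N^{-c}/2$ of the least eigenvalue of $H$. For instance, apply the power method to a shifted
rational approximation of $-H$, starting from each coordinate vector in turn.

Let $\gamma=N^{-c'}$ for a large constant $c'$. The \emph{candidates} are the points $p\pm\gamma u$, where
$u$ is $v$ or a coordinate vector. They lie well inside the ball of Lemma~\ref{lem:regular}, so we can use
Taylor's formula. In the first case of Lemma~\ref{lem:key}, some candidate lowers $\Phi$ by at least
$\gamma N^{-c}-N^{\mathcal{O}(1)}\gamma^2$. In the second case, the two candidates $p\pm\gamma v$ lower it
on average by at least $\gamma^2N^{-c}/16-N^{\mathcal{O}(1)}\gamma^3$. For large $c'$, both amounts are
at least $\gamma^3$.

Round the coordinates of each candidate to $\mathcal{O}(\log N)$ bits, staying inside the ball and
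changing $\Phi$ by at most $\gamma^3/10$. Evaluate $\Phi$ at the rounded points to within $\gamma^3/10$
and take the best one. It lowers the potential by at least $\gamma^3/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
By Lemmas~\ref{lem:round} and~\ref{lem:descent}, all states visited by Algorithm~\ref{alg:round} are
feasible, and the potential starts at no more than $N$ and never increases. Step~III is entered only in
reduced states and lowers the potential by at least $N^{-\mathcal{O}(1)}$. Since $\Phi\ge0$, it is
executed at most $N^{\mathcal{O}(1)}$ times. At the end all variables are fixed and the residual formula
has no empty clause. So every clause of $\psi$ is satisfied.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $k\ge2$, as the bound is below $1$ otherwise. Take $q\equiv1/2$ and $\tau=6/k$. The left
side of \eqref{eq:cond} is at most
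\[
\frac{2^k}{7k^{3/2}}\cdot2^{1-k}e^{3/2}<1.29\,k^{-3/2},
\]
and the right side exceeds $1.33\,k^{-3/2}$.
\end{proof}


\section{Reaching the threshold}
\label{sec:threshold}

In this section we close the remaining gap in the number of occurrences, at a cost in running time that
does not depend on the size of the formula.

\begin{theorem}
\label{thm:fpt}
Let $k\ge2$, let $1/\varepsilon$ be a positive integer, and let $\varphi$ be a $k$-CNF with one of the
following two properties.
\begin{itemize}
\item[(a)] Every variable occurs at most $s$ times, where $(1+\varepsilon)\,e\,(ks/2+2)\le2^k$.
\item[(b)] Every clause shares variables with at most $d$ others, where
$(1+\varepsilon)\,e\,(d+1)\le2^k$.
\end{itemize}
Then a deterministic algorithm finds a satisfying assignment for $\varphi$ in time
\[
2^{\mathcal{O}(k^2\varepsilon^{-1}\log(k/\varepsilon))}\cdot|\varphi|^{\mathcal{O}(1)} .
\]
\end{theorem}

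For $k\ge7$ we have $2^kk/((k+1)(2k+1))\ge2e$, and therefore (a) holds with $\varepsilon=1/(2k)$ whenever
$s\le2^{k+1}/(e(k+1))$. So the bound of \cite{GST16} is attained in time
$2^{\mathcal{O}(k^3\log k)}|\varphi|^{\mathcal{O}(1)}$. For fixed $\varepsilon$, the running time is
polynomial as long as $k^2\log k=\mathcal{O}(\log|\varphi|)$.

We follow the plan of \cite{Mos08,Mos09,MT10}: write down a formula $\psi$ that excludes all witnesses in
a range of sizes, and solve it. In those papers $\psi$ is solved by conditional expectations, which forces
the witnesses to have logarithmic size. Condition \eqref{eq:cond} is local, so for us a size depending
only on $k$ and $\varepsilon$ will do.

Two clauses \emph{conflict} if they contain complementary literals. Let $\mathcal{N}(C)$ consist of $C$
and the clauses of $\varphi$ that conflict with $C$. In case (b) put $s=d+1$. Then in both cases every
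variable occurs at most $s\le2^k$ times and $|\mathcal{N}(C)|\le2^k$. For a bias $q$, let
\[
w(C)=(1+\varepsilon)\prod_{\ell\in C}q(\ell).
\]
The idea of the bias chosen for case (a) is due to \cite{GST16}.

\begin{lemma}
\label{lem:bias}
We can compute a bias $q\ge1/4$, with values of length $2^{\mathcal{O}(k)}$, and a number $\mu>0$ such
that $\mu s\le1$ and $w(C)\,e^{\mu|\mathcal{N}(C)|}\le\mu$ for every $C\in\varphi$.
\end{lemma}

\begin{proof}
In case (b) take $q\equiv1/2$ and $\mu=1/(d+1)$. In case (a) let $\Delta=ks/2+1$, $\mu=1/(\Delta+1)$ and
$\theta=1+1/\Delta$. Then $e^\mu\le\theta$ and $\theta^s\le\theta^\Delta\le e$. Writing $o(\ell)$ for the
number of clauses containing $\ell$, put
\[
q(\ell)=\frac{\theta^{-o(\bar\ell)}}{\theta^{-o(\ell)}+\theta^{-o(\bar\ell)}}\ \ge\ \frac1{1+e}.
\]
By the inequality of arithmetic and geometric means, the denominator is at least $2\theta^{-s/2}$. Since
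$|\mathcal{N}(C)|\le1+\sum_{\ell\in C}o(\bar\ell)$, we get
\[
w(C)\,e^{\mu|\mathcal{N}(C)|}\le(1+\varepsilon)\,\theta\prod_{\ell\in C}q(\ell)\theta^{o(\bar\ell)}
\le(1+\varepsilon)2^{-k}\theta^\Delta\le\mu. \qedhere
\]
\end{proof}

A \emph{witness tree} is a rooted tree whose nodes are labelled with clauses of $\varphi$, such that the
children of a node labelled $C$ have distinct labels from $\mathcal{N}(C)$. A \emph{witness} is a nonempty
forest of witness trees whose roots have distinct labels, all having some variable in common. Isomorphic
labelled forests are identified. The \emph{size} $|W|$ of a labelled forest $W$ is its number of nodes,
and its \emph{weight} $w(W)$ is the product of $w$ over the labels of all nodes. Put
\[
r=112\,\varepsilon^{-1}\lceil\log_2(k/\varepsilon)\rceil,
\]
and call a witness \emph{critical} if its size lies between $r$ and $kr$.

Introduce \emph{table variables} $x^{(j)}$ for all variables $x$ of $\varphi$ and $0\le j\le kr$. To each
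critical witness $W$ we associate a clause $K(W)$ over them. Fix an ordering of the nodes of $W$ by
nonincreasing depth. For each node and each literal of its label, say over $x$, put the literal of the
same sign over $x^{(j)}$ into $K(W)$, where $j$ is the number of earlier nodes in whose labels $x$ occurs.
Thus $K(W)$ has $k|W|$ literals over distinct table variables. Let
\[
\psi=\{K(W): W\text{ is a critical witness}\}.
\]

An assignment to the table variables drives the \emph{resampling algorithm} of \cite{MT10}. Initially
each $x$ has the value of $x^{(0)}$. While some clause is false, one \emph{step} picks the first such
clause and advances each of its variables to its next table entry. The following lemma adapts the
lopsided witness argument of \cite{MT10}.

\begin{lemma}
\label{lem:table}
If the table satisfies $\psi$, then the resampling algorithm advances each variable fewer than $r$ times.
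In particular, it stops with a satisfying assignment for $\varphi$.
\end{lemma}

\begin{proof}
Let $C_i$ be the clause picked in step $i$. The step \emph{involves} the variables of $C_i$. Write
$i\to j$ if $i<j$ and $C_i\in\mathcal{N}(C_j)$. A set $U$ of steps is \emph{closed} if $i\to j$ and
$j\in U$ imply $i\in U$. Let $U_x(T)$ be the smallest closed set containing all steps up to $T$ that
involve $x$. It suffices to show that these sets always have fewer than $r$ elements.

Otherwise, let $T$ be the first time at which some $U=U_x(T)$ has at least $r$ elements. Then
$x\in\var(C_T)$, and $U$ is contained in the closed set $\{T\}\cup\bigcup_{y\in\var(C_T)}U_y(T-1)$. Hence
$r\le|U|\le1+k(r-1)\le kr$.

Define the depth of $i\in U$ as the length of a longest $\to$-path inside $U$ starting at $i$. For each
$i$ of positive depth, choose as its parent some $j\in U$ with $i\to j$ and depth smaller by one. Label
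$i$ with $C_i$. Steps of equal depth are unrelated under $\to$, so they have distinct labels. Steps of
depth $0$ involve $x$, by the minimality of $U$. We have thus built a critical witness $W$. We claim that
the table falsifies $K(W)$.

Fix a variable $y$ and list the signs with which it occurs in the steps $1,\dots,T$. Counting from $0$,
the $j$-th literal in this list is false under the value of $y^{(j)}$. Suppose that some step of $U$
involves $y$, and let $i$ be the last one. Consider the maximal block of consecutive equal signs in the
list that contains $i$. If there is a step in the list just before this block, it conflicts with $i$. Each
still earlier step in the list conflicts with one of these two. So $U$ contains all steps of the list
before the block, some steps of the block, and none after it. Hence the signs of $y$ in $U$, in order of
time, form a prefix of the list.

Reordering $U$ by nonincreasing depth preserves the relative order of conflicting steps. It therefore
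does not change this sequence of signs. So all literals of $K(W)$ over the variables $y^{(j)}$ are false.
As $y$ was arbitrary, $K(W)$ is false, a contradiction.
\end{proof}

To verify \eqref{eq:cond} for $\psi$, we must count the witnesses that contain a given variable anywhere,
not only at a root. We use the standard tree estimate behind the criterion of Koteck\'y and Preiss
\cite{KP86}, which makes it easy to move the root.

\begin{lemma}
\label{lem:count}
For every variable $y$, the critical witnesses with a label in which $y$ occurs have total weight at most
$ek^2r$.
\end{lemma}

\begin{proof}
The relation $C'\in\mathcal{N}(C)$ is symmetric. Let $A_j(C)$ be the total weight of all trees on the
vertex set $\{1,\dots,j\}$, labelled with clauses so that adjacent labels are in this relation and vertex
$1$ has label $C$. Let $Y_h(C)$ be the part of $\sum_jA_j(C)/(j-1)!$ that comes from trees whose vertices
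all lie within distance $h$ of vertex $1$, and let $Y_{-1}=0$. Deleting vertex $1$ and applying the
exponential formula gives
\[
Y_h(C)=w(C)\exp\Bigl(\sum_{C'\in\mathcal{N}(C)}Y_{h-1}(C')\Bigr).
\]
By Lemma~\ref{lem:bias} and induction, $Y_h(C)\le\mu$ for all $h$. Thus $\sum_jA_j(C)/(j-1)!\le\mu$.

Take a witness tree of size $j$ with a marked node labelled $C$. Give the marked node the number $1$ and
number the other nodes in any of the $(j-1)!$ ways. A witness tree has no nontrivial automorphism
preserving the root and the labels. So we obtain $(j-1)!$ distinct pairs consisting of a tree counted by
$A_j(C)$ and one of its $j$ vertices, namely the root. Each pair determines the marked witness tree. Hence
these marked trees have total weight at most $jA_j(C)/(j-1)!$, and the factor $j$ can be dropped if the
marked node is required to be the root. Consequently:
\begin{itemize}
\item[i.] the witness trees with root label $C$ have total weight at most $\mu$;
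\item[ii.] the witness trees of size at most $kr$ that contain the label $C$ have total weight at most
$kr\mu$.
\end{itemize}
A witness as in the lemma is specified by a clause $C$ in which $y$ occurs, a tree as in (ii), one of the
$k$ variables $x$ of its root label, and at most one further tree rooted at each clause in which $x$
occurs. The total weight is therefore at most $s\cdot kr\mu\cdot k\cdot(1+\mu)^s\le ek^2r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Order siblings and roots by their labels. A witness of size $j$ is then described by a variable common to
its roots, one of at most $4^j$ ordered forests, and one of at most $2^k$ labels for each node in turn. So
$\psi$ can be written down in time $2^{\mathcal{O}(k^2r)}|\varphi|^{\mathcal{O}(1)}$.

Give each $x^{(j)}$ the bias of $x$, and let $\tau=\varepsilon/k$. Since
$1+\varepsilon\ge e^{\varepsilon/2}$, a critical witness $W$ satisfies
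\[
\prod_{\ell\in K(W)}\Bigl(1+\frac\tau4\Bigr)q(\ell)
\le\Bigl(\frac{e^{\varepsilon/4}}{1+\varepsilon}\Bigr)^{|W|}w(W)\le e^{-\varepsilon r/4}\,w(W).
\]
Omitting one factor multiplies the product by at most $4$. By Lemma~\ref{lem:count}, the left side of
\eqref{eq:cond} for any table variable is at most $11k^2re^{-\varepsilon r/4}$. Now
$r\le(8/\varepsilon)e^{\varepsilon r/8}$, $e^{-\varepsilon r/8}\le\tau^{14}$,
$k^2/\varepsilon\le\tau^{-2}$ and $\tau\le1/2$. Hence
\[
11k^2re^{-\varepsilon r/4}\le88\,\tau^{12}\le\frac{\tau^{3/2}}{11}.
\]
Theorem~\ref{thm:weighted} thus finds a table satisfying $\psi$ in time
$2^{\mathcal{O}(k^2r)}|\varphi|^{\mathcal{O}(1)}$; entries that do not occur in $\psi$ are set
arbitrarily. By Lemma~\ref{lem:table}, the resampling algorithm turns this table into a satisfying
assignment for $\varphi$ within $r|\varphi|$ steps.
\end{proof}


\section{Conclusion}

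Deterministic polynomial time suffices for $k$-CNFs with $2^k/(7k^{3/2})$ occurrences per variable,
however large $k$ is. At the asymptotically optimal $(2/e-o(1))2^k/k$ occurrences, the search problem is
deterministically fixed-parameter tractable in $k$. We have not tried to optimize the degree of the
polynomial.

The statement one would most like to have is polynomial time for all $k$ at $\Theta(2^k/k)$ occurrences.
It remains open. Our loss of $\sqrt k$ has a single source. The comparison of determinants in
Lemma~\ref{lem:key} needs $2tG''(t)>G'(t)$, which limits the capacity to $\mathcal{O}(t^{3/2})$ at small
prices, and only a price of order $1/k$ is affordable. The order $2^k/k$ would require a capacity linear
in $t$. A different choice of $G$ alone therefore cannot close the gap within this proof.


\begin{thebibliography}{CGH13}

\bibitem[EL75]{EL75}
Paul Erd\H{o}s and L\'aszl\'o Lov\'asz.
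\emph{Problems and results on 3-chromatic hypergraphs and some related questions}.
In Infinite and Finite Sets, volume II, pages 609--627. North-Holland, 1975.

\bibitem[BF81]{BF81}
J\'ozsef Beck and Tibor Fiala.
\emph{``Integer-making'' theorems}.
Discrete Applied Mathematics, 3(1):1--8, 1981.

\bibitem[KP86]{KP86}
Roman Koteck\'y and David Preiss.
\emph{Cluster expansion for abstract polymer models}.
Communications in Mathematical Physics, 103:491--498, 1986.

\bibitem[Bec91]{Bec91}
J\'ozsef Beck.
\emph{An algorithmic approach to the Lov\'asz Local Lemma}.
Random Structures and Algorithms, 2(4):343--365, 1991.

\bibitem[Alo91]{Alo91}
Noga Alon.
\emph{A parallel algorithmic version of the local lemma}.
Random Structures and Algorithms, 2(4):367--378, 1991.

\bibitem[KST93]{KST93}
Jan Kratochv\'il, Petr Savick\'y and Zsolt Tuza.
\emph{One more occurrence of variables makes satisfiability jump from trivial to NP-complete}.
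SIAM Journal on Computing, 22(1):203--210, 1993.

\bibitem[Sri08]{Sri08}
Aravind Srinivasan.
\emph{Improved algorithmic versions of the Lov\'asz Local Lemma}.
Proceedings of SODA, pages 611--620, 2008.

\bibitem[Mos08]{Mos08}
Robin A. Moser.
\emph{Derandomizing the Lov\'asz Local Lemma more effectively}.
arXiv:0807.2120, 2008.

\bibitem[Mos09]{Mos09}
Robin A. Moser.
\emph{A constructive proof of the Lov\'asz Local Lemma}.
Proceedings of STOC, 2009. arXiv:0810.4812.

\bibitem[MT10]{MT10}
Robin A. Moser and G\'abor Tardos.
\emph{A constructive proof of the general Lov\'asz Local Lemma}.
Journal of the ACM, 57(2), 2010. arXiv:0903.0544.

\bibitem[CGH13]{CGH13}
Karthekeyan Chandrasekaran, Navin Goyal and Bernhard Haeupler.
\emph{Deterministic algorithms for the Lov\'asz Local Lemma}.
SIAM Journal on Computing, 42(6), 2013. arXiv:0908.0375.

\bibitem[GST16]{GST16}
Heidi Gebauer, Tibor Szab\'o and G\'abor Tardos.
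\emph{The Local Lemma is asymptotically tight for SAT}.
Journal of the ACM, 63(5), 2016.

\bibitem[Har16]{Har16}
David G. Harris.
\emph{Lopsidependency in the Moser--Tardos framework: beyond the Lopsided Lov\'asz Local Lemma}.
arXiv:1610.02420, 2016.

\bibitem[HSV18]{HSV18}
Nicholas J. A. Harvey, Piyush Srivastava and Jan Vondr\'ak.
\emph{Computing the independence polynomial: from the tree threshold down to the roots}.
Proceedings of SODA, 2018. arXiv:1608.02282.

\bibitem[Har22]{Har22}
David G. Harris.
\emph{Deterministic algorithms for the Lov\'asz Local Lemma: simpler, more general, and more parallel}.
Proceedings of SODA, 2022. arXiv:1909.08065.

\bibitem[BLV22]{BLV22}
Nikhil Bansal, Aditi Laddha and Santosh S. Vempala.
\emph{A unified approach to discrepancy minimization}.
arXiv:2205.01023, 2022.

\bibitem[PV23]{PV23}
Lucas Pesenti and Adrian Vladu.
\emph{Discrepancy minimization via regularization}.
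Proceedings of SODA, 2023. arXiv:2211.05509.

\bibitem[EJ26]{EJ26}
Ekene Ezeunala and Haotian Jiang.
\emph{Kadison--Singer in deterministic polynomial time}.
arXiv:2609.17266, 2026.

\bibitem[Kat26]{Kat26}
Tarun Kathuria.
\emph{A walk from free probability to matrix discrepancy II: Weaver's problem and the Kadison--Singer
conjecture}.
arXiv:2609.18913, 2026.

\bibitem[JSS26]{JSS26}
Ali Jadbabaie, Amin Saberi and Suvrit Sra.
\emph{Kadison--Singer partitions and Bilu--Linial graph signings in polynomial time}.
arXiv:2609.23855, 2026.

\bibitem[MTs26]{MTs26}
Om Swostik Mishra and Dimitrios Tsintsilidas.
\emph{Feasible proofs of the Lov\'asz Local Lemma}.
arXiv:2612.04782, 2026.

\end{thebibliography}
\end{document}
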